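\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\bG}{\overline G}

\begin{document}
\title{Topological Symmetries of $S^4$ and $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a finite group of homeomorphisms of a sphere or a Euclidean space. From dimension three on, fixed point sets can be wildly embedded (cf.\ [1]), so the action need not be conjugate to a linear one. One can still ask whether the abstract group $G$ acts linearly on the same space.

In dimension three it always does. For $\R^3$ this is due to Kwasik and Sun [16] (see also [23]). For $S^3$ it follows from Pardon's approximation theorem [20] and geometrization.

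In dimension four the known linearity theorems assume that the action is locally linear. Such a group acting on $\R^4$ embeds in $O(4)$, by Guazzi, Mecchia and Zimmermann [12]. If it acts on $S^4$ and preserves orientation, it embeds in $SO(5)$, by Mecchia and Zimmermann [17], [18] and Chen, Kwasik and Schultz [5].

Both statements fail for topological actions. Some of Milnor's groups
\[Q(8p,q)=(\Z_p\times\Z_q)\rtimes Q_8\]
act on $\R^4$ and on $S^4$, although they do not embed in $O(5)$ (cf.\ [13], [15], [5], [16, Remark 3.2]). Edmonds' survey [10] asks which finite groups act on these two spaces, and what happens without local linearity. In view of the examples, the question becomes:

\medskip\noindent
\textbf{Problem}: \emph{How far can a finite group of homeomorphisms of $S^4$ or $\R^4$ be from a subgroup of $O(5)$ or $O(4)$?}
\medskip

We show that linearity can fail only as it does for Milnor's groups, through the action of $G$ on a cyclic normal subgroup of odd order. The actions may be wild and may reverse orientation.

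\begin{theorem}
Let $G$ be a finite group of homeomorphisms of $S^4$, and let $C$ be its largest normal subgroup of odd order. Either $G$ embeds in $O(5)$, or all of the following hold.
\begin{itemize}
\item[(a)] $C$ is nontrivial and cyclic. It fixes two points and acts freely on their complement.
\item[(b)] $G/C$ embeds in $O(5)$.
\item[(c)] The centralizer of $C$ embeds in $U(2)\times O(1)\subset O(5)$. The quotient of $G$ by this centralizer is an abelian $2$-group of order at most $64$.
\end{itemize}
\end{theorem}

\begin{theorem}
Let $G$ be a finite group of homeomorphisms of $\R^4$, and define $C$ as above. Either $G$ embeds in $O(4)$, or $C$ is a nontrivial cyclic group acting freely off a single fixed point, $G/C$ embeds in $O(4)$, and the centralizer of $C$ embeds in $U(2)$.
\end{theorem}

\begin{corollary}
A finite group of homeomorphisms of $S^4$ embeds in $O(5)$ if it satisfies any one of these conditions:
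\begin{itemize}
\item[(i)] it leaves no pair of points invariant;
\item[(ii)] it has no normal subgroup of odd prime order;
\item[(iii)] it has no subgroup of index two;
\item[(iv)] it is nilpotent.
\end{itemize}
Its commutator subgroup always embeds in $O(5)$.
\end{corollary}

The \emph{Jordan constant} of a group is the least $J$ such that every finite subgroup has a normal abelian subgroup of index at most $J$. For homeomorphism groups of spheres it is known to be finite (cf.\ [19]).

\begin{corollary}
The Jordan constants of $\operatorname{Homeo}(S^4)$ and $\operatorname{Homeo}(\R^4)$ equal those of $O(5)$ and $O(4)$, respectively.
\end{corollary}

There are two difficulties. First, an invariant $2$-sphere need not have a tubular neighborhood. We use instead the Euler class of its complement, which is a homology circle. Second, a fixed point carries no tangent representation, so the easiest locally linear case becomes the hardest one. We start from the linear model of a Sylow $2$-subgroup given by Dotzel and Hamrick [9], and build a representation of $G/C$ from it.

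The division into cases by the generalized Fitting subgroup and the use of the Gorenstein--Harada theorem follow [17], [18]. The Dotzel--Hamrick theorem was applied to wild actions in [16].

\section{Proofs}

Throughout, $G$ is a finite group of homeomorphisms of $S^4$, $C$ is its largest normal subgroup of odd order, and $\bG=G/C$. We regard an action on $\R^4$ as an action on $S^4$ fixing $\infty$, and call this the \emph{pointed case}. We call a group \emph{linear} if it embeds in $O(5)$, or in $O(4)$ in the pointed case. Centralizers are written $Z_G(X)$.

\subsection{Outline of Proof}

Recall that a \emph{component} of a finite group is a subnormal quasisimple subgroup. Distinct components commute. The components and the Fitting subgroup together generate a normal subgroup which contains its own centralizer (cf.\ [14, \S6.5]).

The proof has four steps.

\textbf{A.} Either $G$ is linear, or $C=1$, or $C$ is as in Theorem 1(a).

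\textbf{B.} If $\bG$ has no components, then $\bG$ is linear.

\textbf{C.} The possible components are $A_5$, $A_6$ and $SL_2(5)$. In each case $\bG$ is linear.

\textbf{D.} If $C$ is as in Theorem 1(a), then $Z_G(C)$ embeds in $U(2)\times O(1)$.

\subsection{Preliminaries}

We use the following classical facts. For (F1) and (F2) see [2], [3, Ch.~III] and [4, V.16].

\medskip\noindent
(F1) The fixed set of a $p$-subgroup $Q$ is a mod $p$ cohomology manifold and a mod $p$ cohomology sphere, of some dimension $n(Q)\ge-1$. If $n(Q)\le2$, it is homeomorphic to $S^{n(Q)}$. If $Q'\subset Q$ and $n(Q')=n(Q)$, the two fixed sets coincide.

\medskip\noindent
(F2) An element $g$ of prime order preserves orientation if and only if $n(g)$ is even. Its fixed set is then $S^0$ or $S^2$.

\medskip\noindent
(F3) Finite group actions on $S^1$ and $S^2$ are conjugate to orthogonal actions (Brouwer, Ker\'ekj\'art\'o, Eilenberg; cf.\ [6]).

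\medskip\noindent
(F4) Every $p$-subgroup $P$ has a \emph{linear model}: a real representation $V$ such that
\[\dim V^Q=n(Q)+1\quad\text{for every subgroup }Q\subset P.\]
In particular $V$ is faithful and $5$-dimensional. This is the theorem of Dotzel and Hamrick [9] (cf.\ [8, III.5]). It uses only monotonicity and the Borel--Smith conditions on $n$, which hold for continuous actions by [2].

\medskip
Suppose a subgroup $H$ preserves a subset $\Sigma\cong S^k$, where $k=0$ or $2$. By Alexander duality, $X=S^4-\Sigma$ has the integral homology of $S^{3-k}$. The group $H$ acts on $H_{3-k}(X)$ by the character
\[w(h)=\deg(h)\deg(h|\Sigma).\]
For $k=0$ the last factor is $-1$ exactly when $h$ exchanges the two points.

\begin{lemma}
(i) If $k=2$, there is a homomorphism $\theta:H\to O(2)$ with $\det\theta=w$ which is nontrivial on every subgroup of prime order acting freely on $X$.

(ii) Let $k=0$. Suppose $K\subset\ker w$ acts freely on $X$, and $h\in H$ normalizes $K$. If $K\cong\Z_p$ with $p$ odd and $h$ acts as the $a$-th power, then $a^2\equiv w(h)\pmod p$. If $K\cong Q_8$, then $w(h)=1$.
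\end{lemma}

\begin{proof}
The transgression in $X\to X\times_HEH\to BH$ defines an Euler class $e\in H^{4-k}(H;\Z^w)$, natural under restriction to subgroups. Suppose $K\subset\ker w$ acts freely on $X$. Since $X/K$ is a manifold, the Gysin sequence shows that multiplication by $e|K$ is an isomorphism on $H^*(K;\Z)$ in high degrees. Hence $e|K$ generates $H^{4-k}(K;\Z)\cong\Z_{|K|}$.

If $k=2$, then $e$ lies in $H^2(H;\Z^w)\cong H^1(H;(\R/\Z)^w)$. A representing cocycle, together with $w$, gives a homomorphism $\theta$ to $\R/\Z\rtimes\{\pm1\}=O(2)$. On a freely acting subgroup of prime order, either $w$ or $e$ is nontrivial. This proves (i).

If $k=0$, conjugation by $h$ multiplies $e|K$ by $w(h)$, because $e|K$ is restricted from $H$. The $a$-th power map acts on $H^4(\Z_p;\Z)$ by $a^2$. All automorphisms of $Q_8$ act trivially on $H^4(Q_8;\Z)$, which is generated by $c_2$ of the unique irreducible representation of degree two. This proves (ii).
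\end{proof}

\begin{lemma}
If $H$ preserves a $2$-sphere $\Sigma$, its action on $\Sigma$ and the homomorphism $\theta$ embed $H$ in $O(3)\times O(2)$. If $H$ fixes a point of $\Sigma$, it embeds in $O(2)\times O(2)$.
\end{lemma}

\begin{proof}
Let $g$ be an element of prime order in the kernel. Since $g|\Sigma$ is the identity and $w(g)=1$, it preserves the orientation of $S^4$. By (F2) its fixed set is a $2$-sphere containing $\Sigma$, hence equal to $\Sigma$. So $\langle g\rangle$ acts freely on $X$, and $\theta(g)\ne1$. This is a contradiction. The last statement follows from (F3).
\end{proof}

\subsection{Subgroups of Odd Order}

\begin{lemma}
Let $A\ne1$ be an elementary abelian $p$-subgroup, with $p$ odd, and let $N=N_G(A)$. One of the following holds.
\begin{itemize}
\item[(i)] $A\cong\Z_p$ and $\Fix(A)\cong S^0$.
\item[(ii)] $A\cong\Z_p$, $\Fix(A)\cong S^2$, and $N$ acts on $A$ by $\pm1$.
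\item[(iii)] $A\cong\Z_p^2$, and exactly two subgroups of order $p$ fix $2$-spheres. Every element of $N$ that inverts $A$ has order two.
\end{itemize}
In cases (ii) and (iii), $N$ is linear. In all cases the automorphisms of $A$ induced by $N$ have order dividing four.
\end{lemma}

\begin{proof}
The linear model shows that $A$ has rank at most two. In rank one the assertions follow from Lemmas 1 and 2.

In rank two the linear model is the sum of a trivial line and two planes with distinct kernels $A_1,A_2$. So $\Sigma_i=\Fix(A_i)$ are $2$-spheres, $\Fix(A)=\Sigma_1\cap\Sigma_2$ is a pair of points, and the other subgroups of order $p$ fix only this pair.

Let $N_1\subset N$ be the subgroup preserving each $\Sigma_i$, and let $\theta_i:N_1\to O(2)$ be given by Lemma 1. If $N_1\ne N$, choose $\theta_2$ to be a conjugate of $\theta_1$ by an element of $N-N_1$. By inducing, $\theta_1\oplus\theta_2$ then extends to $\Theta:N\to O(4)$. If $N_1=N$, put $\Theta=\theta_1\oplus\theta_2$. As $\theta_i$ is injective on $A_i$, the group $N_1$ acts on each $A_i$ by $\pm1$. This gives the last assertion of the lemma. It also shows that $\ker\Theta$ centralizes $A$.

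Suppose $g\in\ker\Theta$ has prime order and preserves orientation. Then $\Fix(g)$ is $A$-invariant. If it is a pair of points, it equals $\Fix(A)$. If it is a $2$-sphere, some element of $A-\{1\}$ fixes it pointwise by (F3), so it is $\Sigma_1$ or $\Sigma_2$. In either case $\langle g\rangle$ acts freely off some $\Sigma_i$, contrary to $\theta_i(g)=1$.

Thus $\Theta\times\deg$ embeds $N$ in $O(4)\times O(1)$. An element inverting $A$ is sent by each $\theta_i$ to a reflection, so it has order two.

In the pointed case, let $g\in\ker\Theta$. On $\Sigma_2$ it commutes with the nontrivial rotation group $A_1$, and both fix $\infty$. So it preserves the orientation of $\Sigma_2$. Since $\theta_2(g)=1$, we get $\deg g=1$. Hence $\Theta$ alone is injective.
\end{proof}

\begin{corollary}
Every subgroup of odd order is abelian. In particular $C$ is abelian and $G/Z_G(C)$ is a $2$-group.
\end{corollary}

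\begin{proof}
By the Miller--Moreno theorem, a minimal nonabelian group is either a $p$-group or has a noncentral normal elementary abelian Sylow subgroup. In odd order the first possibility contradicts (F4), since a faithful real representation would have dimension at least $2p$. The second contradicts the last assertion of Lemma 3. Finally, every element $x$ of odd order centralizes $C$, because $C\langle x\rangle$ has odd order.
\end{proof}

\begin{proposition}
If $G$ is not linear and $C\ne1$, then $C$ is cyclic, fixes two points, and acts freely on their complement.
\end{proposition}

\begin{proof}
For each prime $p$ dividing $|C|$, the subgroup $A_p=\{c\in C:c^p=1\}$ is normal in $G$. It must be in case (i) of Lemma 3, so $C$ is cyclic. The group $C$ has odd order and preserves the pair $\Fix(A_p)$. Hence $\Fix(A_p)=\Fix(C)$ for every $p$.
\end{proof}

\subsection{Groups Without Components}

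Fix a Sylow $2$-subgroup $P$ of $G$ and a linear model $V$ for it, with an invariant inner product. We identify $P$ with its image in $\bG$. By Sylow's theorem, subgroups of $P$ that are conjugate in $\bG$ are conjugate in $G$. Therefore
\begin{equation}
\dim V^Q=\dim V^{Q'}\quad\text{if $Q,Q'\subset P$ are conjugate in $\bG$.}
\end{equation}
Let $T\subset P$ be the largest normal $2$-subgroup of $\bG$. A \emph{constituent} will mean an irreducible real summand, taken up to isomorphism. For subgroups of $P$, the constituents of $V$ have dimension $1$, $2$ or $4$.

\begin{lemma}
Let $x\in\bG$ have odd order and normalize a subgroup $Q\subset P$.

(i) $V|Q$ is isomorphic to its conjugate by $x$.

(ii) If $x$ does not centralize $Q$, then either $V|Q$ has a $4$-dimensional constituent, or $x$ moves a $1$-dimensional constituent.
\end{lemma}

\begin{proof}
(i) By Artin's induction theorem, the numbers $\dim V^{Q'}$, for $Q'\subset Q$, determine the inner product of $V|Q$ with every rational-valued character. So they determine the total multiplicity of each Galois class of irreducible representations. By (1), $x$ permutes the classes that occur and preserves these multiplicities.

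It remains to treat classes with more than one member. Their members have dimension at least two, so at most two such classes occur, and $x$ preserves each. On each class the Galois group is a transitive $2$-group commuting with $x$. So $x$ fixes one member, and then all members.

(ii) There are at most two constituents of dimension two, so $x$ fixes them. If neither alternative holds, $x$ fixes every constituent and acts on the image of $Q$ in each. These images are cyclic, or dihedral of order at least eight, so their automorphism groups are $2$-groups. Since $V$ is faithful, $x$ centralizes $Q$.
\end{proof}

The group $\bG$ is generated by $P$ and its elements of odd order. So $V|T$ is isomorphic to all of its $\bG$-conjugates.

\begin{lemma}
Let $W\subset V$ be $P$-invariant. Suppose $W|T$ is isomorphic to all of its $\bG$-conjugates, is multiplicity free, and has no constituent of quaternionic type. Then $W|T$ extends to a representation of $\bG$.
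\end{lemma}

\begin{proof}
Write $\rho:T\to O(W)$ for the representation, and set
\[\Gamma=\{(g,u)\in\bG\times O(W):u\rho(t)u^{-1}=\rho(gtg^{-1})\text{ for all }t\in T\}.\]
The projection $\Gamma\to\bG$ is onto. Its kernel $Z$ is a product of groups $\{\pm1\}$ and $U(1)$, one for each constituent. Dividing by the graph of $\rho$ gives an extension of $\bG/T$ by $Z$, and a splitting of it gives an extension of $\rho$. As $Z$ is abelian, it suffices to split over one Sylow subgroup for each prime.

At the prime $2$, the action of $P$ on $W$ provides the splitting.

Let $B$ be a Sylow subgroup of $\bG$ of odd order, with preimage $\Gamma_B$. There are at most two constituents of complex type, so $\Gamma_B$ preserves each of them, together with its complex structure. Consider the elements of $\Gamma_B$ with complex determinant $1$ on each of these constituents. They form a subgroup mapping onto $B$. Its kernel is a finite $2$-group, because the complex dimensions are $1$ or $2$. This extension of $B$ splits by the Schur--Zassenhaus theorem.
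\end{proof}

Write $Sp(1)$ for the group of unit quaternions.

\begin{lemma}
Let $D$ be a finite group whose largest normal $2$-subgroup $T_0$ satisfies $Z_D(T_0)\subset T_0\ne D$. Let $R\subset T_0$ be normal in $D$, of order at most two, and suppose $T_0/R$ embeds in $Sp(1)$. Then $T_0/R\cong Q_8$ and $D/R$ embeds in $U(2)$. If a Sylow $2$-subgroup of $D/R$ has only one involution, then $D/R$ embeds in $Sp(1)$.
\end{lemma}

\begin{proof}
Every nontrivial element of odd order acts nontrivially on $T_0$, hence on $T_0/R$. The only $2$-subgroup of $Sp(1)$ with such an automorphism is $Q_8$. The kernel of $D\to\operatorname{Out}(Q_8)=S_3$ is a normal $2$-subgroup, so it equals $T_0$. Thus $D/T_0$ is $\Z_3$ or $S_3$.

The extensions of these groups by $Q_8$, with this outer action, are classified by $H^2(\Z_3;\Z_2)=0$ and $H^2(S_3;\Z_2)=\Z_2$. They are $SL_2(3)$, the binary octahedral group, and $GL_2(3)$. All three lie in $U(2)$. The first two lie in $Sp(1)$, and the third has a semidihedral Sylow $2$-subgroup.
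\end{proof}

\begin{proposition}
If $\bG$ has no components, then $\bG$ is linear.
\end{proposition}

\begin{proof}
Here $Z_{\bG}(T)\subset T$, so a representation of $\bG$ is faithful once it is faithful on $T$. Put $W=(V^T)^\perp$. It has dimension at most five, and at most four in the pointed case. We construct a representation of $\bG$, of dimension at most $\dim W$, which is faithful on $T$. We may assume $\bG\ne T$.

\underline{Case 1}: $W|T$ is multiplicity free and has no quaternionic constituent. Apply Lemma 5.

\underline{Case 2}: $W|T$ has a quaternionic constituent $W_1$. Then $\dim W_1=4$. The kernel $R$ of $T$ on $W_1$ is normal in $\bG$ and has order at most two. Lemma 6 embeds $\bG/R$ in $U(2)$. Lemma 5 extends the complement of $W_1$ in $W$. Take the sum of these two representations.

\underline{Case 3}: $W|T$ has a repeated constituent. Then it has no constituent of dimension four. By Lemma 4, some element of odd order moves a $1$-dimensional constituent. Hence
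\[W|T=\chi_1\oplus\chi_2\oplus\chi_3\oplus\chi\oplus\chi\]
with four distinct characters. Lemma 5 extends $\chi_1\oplus\chi_2\oplus\chi_3$.

By Lemma 4, the kernel of the action of $\bG$ on $\{\chi_1,\chi_2,\chi_3\}$ is a $2$-group, so it equals $T$. Thus $\bG/\ker\chi$ is a central extension of $\Z_3$ or $S_3$ by $\Z_2$. It has a normal subgroup of order three. The quotient by this subgroup has order at most four, so it embeds in $O(2)$. This gives a $2$-dimensional representation of $\bG$ whose kernel on $T$ is $\ker\chi$. Again take the sum.
\end{proof}

\subsection{Groups With Components}

\subsubsection{The Possible Components}

A finite $2$-subgroup of $O(4)$ normalizes a maximal torus. The normalizer is $(S^1)^2\rtimes D_8$, where $D_8$ has order eight, so the subgroup is generated by four elements.

The Gorenstein--Harada theorem [11] lists the nonabelian simple groups all of whose $2$-subgroups are generated by four elements. Each is of Lie type in odd characteristic, or is one of
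\begin{gather*}
PSL_2(8),\ PSL_2(16),\ Sz(8),\\
PSL_3(4),\ PSU_3(4),\ A_7,\dots,A_{11},\ M_{11},\ M_{12},\ M_{22},\ M_{23},\ J_1,\ J_2,\ J_3,\ McL,\ Ly.
\end{gather*}

\begin{lemma}
A quasisimple subgroup $L$ of $G$ is isomorphic to $A_5$, $A_6$ or $SL_2(5)$.
\end{lemma}

\begin{proof}
In the linear model of a Sylow $2$-subgroup of $L$ we have $\det g=(-1)^{n(g)}$. So the determinant is constant on $L$-conjugate elements, and it is trivial by the focal subgroup theorem. A $2$-subgroup of $SO(5)$ preserves a line and hence embeds in $O(4)$. Thus the Gorenstein--Harada theorem applies to $L/Z(L)$.

By Corollary 3 the Sylow subgroups of odd order are abelian. By transfer, $Z(L)$ is a $2$-group. So every subgroup of odd order of $L/Z(L)$ lifts to $L$, with the same induced automorphisms, and is abelian.

This excludes the groups of Lie type in odd characteristic other than $PSL_2(q)$, since their unipotent Sylow subgroups are nonabelian. It also excludes the second row above: each of those groups contains a nonabelian subgroup of order $21$, $39$, $55$ or $57$ (cf.\ [7]).

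Each group in the first row has an elementary abelian subgroup of order $8$ or $16$ whose subgroups of index two are all conjugate. If $Z(L)=1$, its linear model would contain all its nontrivial characters, which is impossible. If $Z(L)\ne1$, then $L/Z(L)=Sz(8)$, as the other two groups have trivial multiplier. By Lemma 2 a central involution cannot fix a $2$-sphere, so it fixes a pair of points. The perfect group $L$ fixes both points, and $w$ is trivial on $L$. By Lemmas 1(ii) and 3(ii), only $\pm1$ can be induced on a subgroup of odd prime order. But $Sz(8)$ induces an automorphism of order four on $\Z_{13}$.

There remains $PSL_2(q)$ with $q$ odd. It induces an automorphism of order $(q-1)/2$ on its unipotent subgroup, so Lemma 3 gives $q=5$ or $9$. Finally, $SL_2(9)$ has an element of order four inverting $\Z_3^2$, contrary to Lemma 3(iii).
\end{proof}

Perfect subgroups of $G$ centralize $C$, by Corollary 3. So the last term of the derived series of the preimage of a component of $\bG$ is a component $L$ of $G$. By Lemma 7, $L\cap C=1$, and we identify $L$ with its image. An element of $G$ that centralizes $L$ modulo $C$ centralizes $L$.

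Let $D\subset\bG$ be the centralizer of the product of all components. Then $T$ is the largest normal $2$-subgroup of $D$, and $Z_D(T)\subset T$.

\subsubsection{Components $A_5$ and $A_6$}

\begin{proposition}
If $\bG$ has a component $L\cong A_5$ or $A_6$, then $\bG$ is linear.
\end{proposition}

\begin{proof}
Let $K\subset P\cap L$ be a Klein four-group. An element of order three in $L$ permutes its nontrivial characters $\chi_1,\chi_2,\chi_3$ cyclically. By Lemma 4,
\begin{equation}
V|(K\times T)=\chi_1\alpha\oplus\chi_2\alpha\oplus\chi_3\alpha\oplus U,
\end{equation}
where $\alpha:T\to\{\pm1\}$ is a character and $U=V^K$ is a plane. So $\Fix(K)$ is a circle, contained in the $2$-sphere $\Fix(k)$ for each $k\in K-\{1\}$.

A second component would preserve this circle and these spheres. Being perfect, it would act trivially on the circle, and then on the spheres by (F3). This contradicts Lemma 2. So $L$ is the only component, and it is normal.

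\medskip
\underline{Case 1}: $L\cong A_5$. By Lemma 4(ii) applied to $K\times T$, elements of odd order in $D$ centralize $T$. Hence $D=T$, and $\bG/T$ is $A_5$ or $S_5$.

If $\bG=L\times T$, let $I$ be an icosahedral representation of $L$ on $\R^3$. Then $(I\otimes\alpha)\oplus U$ is faithful. In the pointed case $U$ has a trivial summand, which we discard.

Suppose $\bG/T\cong S_5$. Then $G$ induces an automorphism of order four on a subgroup $\Z_5\subset L$. By Lemma 3 this subgroup fixes exactly two points. We claim that
\begin{equation}
\dim V^t\ne2,3\quad\text{for every involution }t\in T.
\end{equation}
Indeed, $L$ preserves $\Fix(t)$. If this set were a circle, $L$ would fix it pointwise. If it were a $2$-sphere, $\Z_5$ would have two fixed points on it. It would have another one off it by Lemma 1(i), since $\theta$ is trivial on $L$. Both are impossible.

By (3), the subgroup $\ker\alpha\subset O(U)$ does not contain $-1$. So it contains no nontrivial rotation, and $|T|\le4$.

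Let $g\in P$, and write $g^2=kt$ with $k\in K$, $t\in T$. Taking determinants on $U^\perp$ gives $\alpha(t)=1$. On $U$ the element $t$ acts as a square, hence as a rotation. Therefore $t=1$. Thus $\bG/L\cong P/K$ is elementary abelian. It retracts onto $T$, and so
\[\bG\cong S_5\times T\subset S_5\times\Z_2^2\subset O(4)\times O(1).\]

In the pointed case $U$ has a trivial summand. If $|T|=4$, some $t\in T$ has $\alpha(t)=-1$ and acts trivially on $U$, contrary to (3). So $\bG\subset S_5\times\Z_2\subset O(4)$.

\medskip
\underline{Case 2}: $L\cong A_6$. Apply Lemma 3(iii) to a Sylow $3$-subgroup. Of the two classes of subgroups of order three in $L$, one fixes $2$-spheres and the other fixes pairs of points. So $G$ does not exchange the two classes, and $\bG/D\subset S_6$.

The group $Q=P\cap L\cong D_8$ contains two Klein four-groups $K_1,K_2$. They are normalized by elements $y_1,y_2$ of order three from the two different classes. If $L$ had a fixed point, each $y_i$ would fix a point of the circle $\Fix(K_i)$, and hence the whole circle. This is impossible for one of the classes. So $L$ has no fixed point, and the pointed case does not occur.

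The circles $\Fix(K_1)$ and $\Fix(K_2)$ are distinct. Otherwise $L$, which is generated by the normalizers of the $K_i$, would preserve this circle and fix it pointwise. By (F1), $V^{K_1}$ and $V^{K_2}$ are distinct planes. Both lie in the $3$-dimensional space $V^{K_1\cap K_2}$, so $V^Q$ is a line.

By (2), $T$ acts by scalars on each $(V^{K_i})^\perp$. These two spaces intersect nontrivially and span $(V^Q)^\perp$, so $T$ acts on $(V^Q)^\perp$ by scalars. If $t\in T-\{1\}$ acted trivially on $V^Q$, then $\Fix(t)$ would be a pair of points, fixed by $L$. So $T$ acts faithfully on the line $V^Q$.

It follows that $|T|\le2$ and $D=T$. The action of $P/Q\cong\bG/L$ on $V^Q$ is a character of $\bG$ that is faithful on $T$. Hence $\bG\subset S_6\times\Z_2\subset O(5)$.
\end{proof}

\subsubsection{Components $SL_2(5)$}

\begin{proposition}
If $\bG$ has a component $L\cong SL_2(5)$, then $\bG$ is linear.
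\end{proposition}

\begin{proof}
By the preceding proof, all components are isomorphic to $SL_2(5)$. Let $Q=P\cap L\cong Q_8$, with central involution $z$. Then $V=V'\oplus V^z$, where $Q$ acts on $V'=\mathbb H$ by left multiplication and $V^z$ is a line. The centralizer of $Q$ in $O(V)$ is $Sp(1)\times O(1)$, with $Sp(1)$ acting on the right.

Consequently there are at most two components, and if there are two they share the involution $z$. So $z$ is central in $G$. Let $\beta:\bG\to\{\pm1\}$ be the action on the pair $\Fix(z)$. By (F4), $P$ acts on $V^z$ through $\beta$. In the pointed case $\beta$ is trivial. It therefore suffices to find $\rho:\bG\to O(4)$ such that $\rho\times\beta$ is injective.

We first show that $N_G(L)$ induces only inner automorphisms of $L$. The group $Q$ acts freely off $\Fix(z)$. By Lemma 1(ii) and the Frattini argument, $w$ is trivial on $N_G(L)$. A subgroup $\Z_5\subset L$ has fixed set $\Fix(z)$ or a $2$-sphere. In either case $N_G(L)$ can induce only $\pm1$ on it. Since $\operatorname{Aut}(L)=S_5$, an outer automorphism would lead to an automorphism of $\Z_5$ of order four.

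Let $\sigma:P\cap D\to Sp(1)$ be the action on $V'$, and let $R=\ker\sigma$. The group $R$ has order at most two, and $\beta$ is injective on it. It is central in $P$, so $R\subset Z_D(T)\subset T$. Its nontrivial element, if there is one, is the only element of $T$ fixing a hyperplane of $V$. By (1), $R$ is normal in $\bG$.

\medskip
\underline{Case 1}: $L$ is the only component. Then $\bG=LD$ and $L\cap D=\langle z\rangle$. There is a homomorphism $D\to Sp(1)$ with kernel $R$: take $\sigma$ if $D=T$, and use Lemma 6 otherwise. It sends $z$ to $-1$. Let $L\subset Sp(1)$ act on $\mathbb H$ on the left and $D$ on the right. This defines $\rho:\bG\to SO(4)$ with kernel $R$.

\medskip
\underline{Case 2}: There are two components $L_1,L_2$. Put $Q_i=P\cap L_i$. The extraspecial group $Q_1Q_2$ is absolutely irreducible on $V'$, so $T=\langle z\rangle\times R$. This group is central, so $D=T$. The common normalizer of $L_1$ and $L_2$ in $\bG$ is therefore $G_1=L_1L_2\times R$. Embeddings $L_i\to Sp(1)$ define $\rho:G_1\to SO(4)$ with kernel $R$.

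If $\bG\ne G_1$, take $g\in P-G_1$, and choose the two embeddings to correspond under conjugation by $g$. Since $g^2$ acts by inner automorphisms, the character of $\rho$ is $g$-invariant. So there is $u\in O(4)$ with
\[u\rho(h)u^{-1}=\rho(ghg^{-1})\quad\text{for all }h\in G_1.\]
On $P\cap G_1=Q_1Q_2\times R$, both $\rho$ and $V'$ are given by the unique faithful irreducible representation of $Q_1Q_2$. Identify them. By Schur's lemma, $u$ agrees up to sign with the action of $g$ on $V'$. Hence $u^2=\rho(g^2)$, and $\rho(g)=u$ extends $\rho$ to $\bG$. The kernel is still $R$, because it must centralize $L_1L_2$.
\end{proof}

\subsection{The Centralizer of $C$}

\begin{proposition}
Suppose $C$ is as in Theorem 1(a). Then $Z_G(C)$ embeds in $U(2)\times O(1)$, and in $U(2)$ in the pointed case.
\end{proposition}

\begin{proof}
The largest normal subgroup of odd order of $Z_G(C)$ is again $C$. So we may assume that $C$ is central in $G$. Call its fixed points the \emph{poles}, and let $\beta:\bG\to\{\pm1\}$ be the action on them. By Lemma 1(ii), $w$ is trivial.

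The character $\beta|P$ occurs in $V$. If it is trivial, this holds because $P$ has a fixed point. Otherwise it holds because $n(P)<n(P\cap\ker\beta)$. Write $V=V'\oplus\beta$.

\medskip
\underline{Step 1}: We may assume that $P$ preserves a complex structure on $V'$.

Let $Q\subset P$. The group $C$ acts on $\Fix(Q)$. Suppose $Q$ fixes the poles. Then $n(Q)\ne3$, because $w$ is trivial. Also $n(Q)\ne1$, because $C$ would fix a circle through the poles pointwise. So $\dim V'^Q=n(Q)$ is even. If $Q$ exchanges the poles, then $C$ acts freely on $\Fix(Q)$, so $n(Q)\ne0,2$. Hence $\dim V'^Q=n(Q)+1$ is again even.

An irreducible character of real type of a $2$-group has rational Schur index one [21]. So the sum of its Galois conjugates is the character of a rational representation. By the Ritter--Segal theorem [22], this sum is an integral combination of permutation characters. Therefore every Galois class of real type has even total multiplicity in $V'$.

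Replace the constituents from each such class by copies of a single member. This changes no dimension of a fixed subspace, so we obtain another linear model. Now every constituent of real type has even multiplicity in $V'$, which gives the complex structure.

\medskip
\underline{Step 2}: There is $\rho:\bG\to U(2)$ such that $\rho\times\beta$ is injective.

If $\bG=P$, take $V'$.

Suppose $\bG\ne P$ has no components. The representation $V'|T$ is $\bG$-invariant up to isomorphism, since $V|T$ and $\beta$ are. It has at most two distinct $1$-dimensional constituents, and elements of odd order cannot move them. By Lemma 4(ii), $V'|T$ is irreducible. If it is of quaternionic type, use Lemma 6. If it is of complex type, extend it by Lemma 5. An element then acts complex linearly exactly when it fixes the complex character of $T$ on $V'$. These elements form a subgroup of index at most two containing $P$, hence all of $\bG$.

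Suppose $\bG$ has a component. It fixes the poles, so it contains no subgroup $K$ with $n(K)=1$. Hence it is $SL_2(5)$, and $V'$ and $\beta$ are those of Proposition 4. The centralizer of $Q_8$ in $U(2)$ consists of scalars. So there is only one component, and $\sigma$ has cyclic image. By Lemma 6, $D=T$. The representation constructed in Case 1 of Proposition 4 thus takes values in $Sp(1)\cdot U(1)=U(2)$.

\medskip
\underline{Step 3}: The group $C$ is central, and the Sylow subgroups of odd order are abelian. By transfer, $C\cap[G,G]=1$. So there is a character $\lambda:G\to U(1)$ of odd order which is faithful on $C$. Consider the homomorphism
\[g\longmapsto\bigl(\lambda(g)\rho(\bar g),\ \beta(\bar g)\bigr)\in U(2)\times O(1).\]
If $g$ is in its kernel, then $\bar g$ is central and of odd order in $\bG$, by Step 2. So $\bar g=1$. Then $g\in C$ and $\lambda(g)=1$, which gives $g=1$. In the pointed case $\beta$ is trivial.
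\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems 1 and 2]
By Lemma 7 and Propositions 2--4, $G/C$ is linear. Suppose $G$ is not linear. Then $C\ne1$, and Propositions 1 and 5 apply.

It remains to bound $G/Z_G(C)$. This is a $2$-subgroup of the abelian group $\operatorname{Aut}(C)$, so it acts faithfully on the product of the subgroups of prime order in $C$. By Lemma 1(ii), $g^2$ acts on that product as $w(g)=\pm1$. So the squares in $G/Z_G(C)$ form a subgroup of order at most two. Moreover $G/Z_G(C)$ is a quotient of $P\subset O(4)\times O(1)$, so it is generated by five elements. Its order is at most $2^5\cdot2=64$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Conditions (i) and (ii) are incompatible with Theorem 1(a). Under (iii) or (iv), $C$ is central, and Theorem 1(c) applies. In the second alternative of Theorem 1, the commutator subgroup lies in $Z_G(C)$.
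\end{proof}

\begin{proof}[Proof of Corollary 2]
Let $H\subset U(2)\times O(1)$ be finite. Its image in $PU(2)=SO(3)$ is cyclic, has order at most $60$, or is a dihedral group of larger order. In the first two cases the center of $H$ has index at most $60$. In the third, $H$ has a unique abelian subgroup of index two. So $H$ has a characteristic abelian subgroup of index at most $60$.

Hence a nonlinear $G$ has a normal abelian subgroup of index at most $60\cdot64=3840$. On the other hand, the symmetry group of the $120$-cell lies in $O(4)$, and its largest normal abelian subgroup has index $7200$. So nonlinear groups do not increase either Jordan constant.
\end{proof}

\section{Remarks}

\textbf{Remark 3.1}: The second alternative in Theorems 1 and 2 cannot be removed. For the groups $Q(8p,q)$ of the Introduction, $C=\Z_{pq}$, $G/C=Q_8$ and $Z_G(C)=\Z_{2pq}$.

The theorems give necessary conditions, and we do not determine which groups satisfying (a)--(c) act. For actions on $\R^4$ that are free off one point, this depends on arithmetic conditions (cf.\ [13]). For the other groups in the second alternative we leave it open.

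\medskip\noindent
\textbf{Remark 3.2}: The proof of Theorem 1 does not use the fundamental group. It applies without change to every closed topological $4$-manifold with the integral homology of $S^4$.

\medskip\noindent
\textbf{Remark 3.3}: \emph{If a finite group of homeomorphisms of $\R^4$ has no fixed point, then its orientation preserving subgroup $G^+$ is isomorphic to $A_5$.}

Indeed, $G^+\ne1$ by (F1). A nontrivial normal $p$-subgroup of $G$ contained in $G^+$ would fix a point, a line or a plane of $\R^4$, and $G$ would have a fixed point there by (F3). So $G^+$ has trivial Fitting subgroup. By Lemma 7 and the proof of Proposition 3, it is $A_5$ or $S_5$. The group $S_5$ induces an automorphism of order four on $\Z_5$. Lemmas 1(ii) and 3(ii) forbid this for an orientation preserving action fixing $\infty$.

We do not decide whether such an action of $A_5$ exists (cf.\ [10], [12]).

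\section*{References}

\begin{flushleft}
[1] R. H. Bing, A homeomorphism between the 3-sphere and the sum of two solid horned spheres, Ann. of Math. 56 (1952), 354--362.

[2] A. Borel, Seminar on Transformation Groups, Ann. of Math. Studies 46, Princeton, 1960.

[3] G. E. Bredon, Introduction to Compact Transformation Groups, Academic Press, 1972.

[4] G. E. Bredon, Sheaf Theory, 2nd ed., Springer, 1997.

[5] W. Chen, S. Kwasik and R. Schultz, Finite symmetries of $S^4$, arXiv:1412.5901.

[6] B. Kolev, Sous-groupes compacts d'hom\'eomorphismes de la sph\`ere, Enseign. Math. 52 (2006).

[7] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, Atlas of Finite Groups, Oxford, 1985.

[8] T. tom Dieck, Transformation Groups, de Gruyter, 1987.

[9] R. Dotzel and G. Hamrick, $p$-group actions on homology spheres, Invent. Math. 62 (1981), 437--442.

[10] A. L. Edmonds, A survey of group actions on 4-manifolds, arXiv:0907.0454.

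[11] D. Gorenstein and K. Harada, Finite groups whose 2-subgroups are generated by at most 4 elements, Mem. Amer. Math. Soc. 147 (1974).

[12] A. Guazzi, M. Mecchia and B. Zimmermann, On finite groups acting on acyclic low-dimensional manifolds, Fund. Math. 215 (2011), 203--217.

[13] I. Hambleton and I. Madsen, Actions of finite groups on $\R^{n+k}$ with fixed set $\R^k$, Canad. J. Math. 38 (1986).

[14] H. Kurzweil and B. Stellmacher, The Theory of Finite Groups, Springer, 2004.

[15] S. Kwasik and R. Schultz, Desuspension of group actions and the ribbon theorem, Topology 27 (1988), 443--457.

[16] S. Kwasik and F. Sun, Topological symmetries of $\R^3$, arXiv:1602.05295; and F. Sun, Topological symmetries of $\R^3$, II, preprint, 2016.

[17] M. Mecchia and B. Zimmermann, On finite simple and nonsolvable groups acting on homology 4-spheres, Topology Appl. 153 (2006), 2933--2942.

[18] M. Mecchia and B. Zimmermann, On finite groups acting on homology 4-spheres and finite subgroups of $SO(5)$, arXiv:1001.3976.

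[19] I. Mundet i Riera, Jordan property for homeomorphism groups and almost fixed point property, Publ. Mat. 68 (2024).

[20] J. Pardon, Smoothing finite group actions on three-manifolds, Duke Math. J. 170 (2021).

[21] P. Roquette, Realisierung von Darstellungen endlicher nilpotenter Gruppen, Arch. Math. 9 (1958).

[22] G. Segal, Permutation representations of finite $p$-groups, Quart. J. Math. Oxford 23 (1972).

[23] B. Zimmermann, On topological actions of finite groups on $S^3$, arXiv:1606.07626.
\end{flushleft}

\end{document}
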